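\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[left=1.9cm,right=1.9cm,top=2cm,bottom=2cm]{geometry}
\usepackage{enumerate}

\newcommand{\U}{\mathrm{U}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\wK}{\widetilde{K}}
\newcommand{\wD}{\widetilde{D}}
\newcommand{\hG}{\widehat{\Gamma}}
\newcommand{\hT}{\widehat{T}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{Realization of GKM graphs and\\ Hilbert's tenth problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
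\maketitle

\begin{abstract}
For every $n\geq 12$ and every integer polynomial $f$ we construct an $n$-valent signed GKM graph which is realized by a Hamiltonian GKM manifold if $f$ has a rational zero, and by no integer GKM manifold otherwise. Given the recent negative solution of Hilbert's tenth problem over $\QQ$, the smooth, almost complex, and Hamiltonian GKM realization problems are thus undecidable in every even dimension $\geq 24$. The proof rests on a realization criterion for fiberwise signed GKM fibrations with fiber $\CC\PP^1$ over toric manifolds of any dimension. The only obstruction is of Borsuk--Ulam type, and it first occurs over bases of dimension $12$.
\end{abstract}

\tableofcontents

\section{Introduction}

By Delzant's theorem \cite{Delzant}, one can tell by inspection whether a polytope is the moment image of a toric manifold. GKM theory \cite{GKM} attaches a labelled graph to a much larger class of torus actions, which includes flag manifolds and Tolman's Hamiltonian non-K\"ahler example \cite{Tolman}. Guillemin and Zara \cite{GZ} axiomatized these graphs, and one would like an analogue of Delzant's theorem for them: a list of combinatorial conditions which holds exactly if an abstract GKM graph comes from a manifold. This is the \emph{GKM realization problem}; see \cite{GKZor} for a recent account. The purpose of this article is to show that no effectively checkable list of this kind exists.

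In dimension $6$ the problem has a positive answer. Goertsches, Konstantis, and Zoller \cite{GKZfib} realized all fiberwise signed fibrations of $3$-valent graphs over effective $2$-valent graphs by projectivized equivariant vector bundles, and obtained many Hamiltonian non-K\"ahler actions in this way. They later proved that a $3$-valent graph with labels in $\ZZ^2$ is realizable if and only if its equivariant graph cohomology is free and its graph cohomology satisfies Poincar\'e duality \cite{GKZ6}. From dimension $8$ on these two conditions do not suffice \cite[Theorem 5.1]{GKZsw}. Further obstructions were found by Solomadin \cite{Solomadin} for highly independent graphs, in \cite{GKWZ} for fiber bundles with flag fibers, and by Holmes and Muratore \cite{HM} for Hamiltonian realizations, by means of Gromov--Witten invariants.

We return to the fibrations of \cite{GKZfib} and allow the base to be a toric manifold of any dimension. Throughout, GKM manifolds have vanishing odd \emph{integral} cohomology, which is automatic in the Hamiltonian case. We obtain the following results.\\

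\noindent{\bf Realization:} A fiberwise signed fibration $\Gamma\to B$ with fiber $\CC\PP^1$ over the graph of a toric manifold determines a subcomplex $K$ of the fan and a double cover $\wK\to K$. The fibration is realized by a projectivized bundle if and only if there is a $\ZZ_2$-equivariant map $\wK\to S^2$ (Theorem \ref{thm:main}). Such a map always exists if the base has dimension at most $10$, and this bound is sharp (Theorem \ref{thm:low}).\\

\noindent{\bf From fibrations to graphs:} Adding one vertex to each fiber gives a graph $\hG$. Every manifold with graph $\hG$, whether or not it fibers, contains a fixed submanifold whose normal bundle realizes $\Gamma\to B$. Hence the same criterion decides whether $\hG$ is realizable at all. If it is, then it has a Hamiltonian realization (Theorem \ref{thm:main}).\\

\noindent{\bf Undecidability:} For each $n\geq 12$ we give an algorithm which turns a polynomial $f$ with integer coefficients into an $n$-valent signed GKM graph $\Gamma_f$ such that
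\[
f\text{ has a rational zero}\iff \Gamma_f\text{ has a Hamiltonian realization}\iff \Gamma_f\text{ has a smooth realization}
\]
(Theorem \ref{thm:diophantine}). Hilbert's tenth problem over $\QQ$ was recently answered in the negative \cite{OpenAI}. It follows that the realization problem is undecidable, and that no recursively enumerable list of obstructions is complete (Corollary \ref{cor:undecidable}). The graphs $\Gamma_f$ all satisfy the cohomological conditions mentioned above (Section \ref{sec:cohomology}).\\

At the time of writing \cite{OpenAI} is a preprint. It is used only for Corollary \ref{cor:undecidable} and the remark following it. We do not settle decidability in dimensions $8$ to $22$, nor for manifolds whose odd cohomology vanishes only rationally.

Several ingredients come from earlier work. Our bundles are a topological version of Klyachko's toric vector bundles \cite{Klyachko}, with eigenlines that may move along the facets of the moment polytope. Covers of fans were attached to toric vector bundles by Payne \cite{Payne}. The control over arbitrary realizations comes from the theory of torus manifolds of Masuda and Panov \cite{MP}. The encoding of quadratic equations by maps to $S^2$ is due to \v{C}adek, Kr\v{c}\'al, Matou\v{s}ek, Vok\v{r}\'inek, and Wagner \cite{CKMVW}; we need an equivariant variant of it.

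\section{GKM theory and torus manifolds}

We fix our conventions and state the results on torus actions that will be used.

\subsection{GKM manifolds}

Let $T$ be a compact torus. By a \emph{GKM manifold} we mean a closed, connected, orientable smooth $T$-manifold $M$ with $H^{\mathrm{odd}}(M;\ZZ)=0$ and finite fixed point set, such that the weights at each fixed point are pairwise linearly independent. The orbits of dimension at most one then form a union of $2$-spheres. The \emph{GKM graph} of $M$ has the fixed points as vertices and these spheres as edges, each labelled by its weight up to sign. An invariant almost complex structure, for instance one compatible with an invariant symplectic form, assigns to each oriented edge a weight with a definite sign, namely the one at its initial vertex. This gives the \emph{signed GKM graph}.

An \emph{abstract signed GKM graph} is a connected $n$-valent graph whose oriented edges carry labels in a lattice, subject to the following conditions. Reversing an edge changes the sign of its label. The labels at each vertex are pairwise linearly independent. Finally, there exists a \emph{connection}: for each oriented edge $e$, a bijection $\nabla_e$ from the edges at the initial vertex to those at the terminal vertex, which sends $e$ to its reverse $\bar e$, is inverse to $\nabla_{\bar e}$, and preserves labels modulo the label of $e$. Unsigned graphs are defined in the same way with labels up to sign. A manifold \emph{realizes} an abstract graph if its GKM graph is isomorphic to it. An isomorphism may involve an automorphism of the lattice, but after reparametrizing the torus we can assume that it does not. For GKM fibrations, introduced in \cite{GSZ}, we use the terminology of \cite[Definitions 3.2 and 3.4]{GKZfib}; the case we need is spelled out in Section \ref{sec:fibrations}.

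\begin{lem}\label{lem:fixed}
Let $M$ be a GKM manifold with graph $\Gamma$, let $H\subset T$ be a subtorus, and let $M'$ be a component of $M^H$. Then $M'$ contains a $T$-fixed point and is a GKM manifold. Its graph is a connected component of the graph obtained from $\Gamma$ by deleting all edges whose label is nontrivial on $H$.
\end{lem}

\begin{proof}
By \cite[Lemma 2.2]{MP}, $M'$ contains a fixed point and $H^{\mathrm{odd}}(M';\ZZ)=0$. It is orientable because its normal bundle has a complex structure. An invariant sphere through a fixed point of $M'$ lies in $M'$ if and only if its label is trivial on $H$. The graph of a GKM manifold is connected by the Chang--Skjelbred lemma \cite{CS}, applied in degree $0$.
\end{proof}

\subsection{Toric manifolds and torus manifolds}

From now on $T=T^r$ with $r\geq 2$. Let $\Sigma$ be a smooth projective fan in $\RR^r$. We identify a ray with its primitive generator $\rho\in\ZZ^r=\mathrm{Hom}(S^1,T)$ and a cone with its set of rays. In this way $\Sigma$ is also a simplicial complex triangulating $S^{r-1}$. For a set $\tau$ of rays, $T_\tau$ denotes the subtorus generated by the corresponding circles. For a maximal cone $\sigma$ we write $\rho^\sigma$, $\rho\in\sigma$, for the basis of the weight lattice $(\ZZ^r)^*$ dual to $\sigma$.

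Let $X$ be the toric manifold of $\Sigma$, with an invariant symplectic form $\omega_X$. Its moment polytope $P$ has a facet $P_\rho$ with inward normal $\rho$ for every ray. There is an equivariant homeomorphism \cite{DJ}
\begin{equation}\label{eq:model}
X\cong (P\times T)/\sim,\qquad (x,t)\sim(x,tt')\ \text{ for } t'\in T_{\tau(x)},\quad\text{where }\tau(x)=\{\rho\mid x\in P_\rho\}.
\end{equation}
The vertices of the signed GKM graph $B$ of $X$ are the maximal cones. Two of them, $\sigma$ and $\sigma'$, are adjacent if $\tau=\sigma\cap\sigma'$ has codimension one. The edge from $\sigma$ to $\sigma'$ has the label $\gamma_{\sigma\sigma'}=\rho^\sigma$, where $\sigma=\tau\cup\{\rho\}$. Two weights are congruent modulo $\gamma_{\sigma\sigma'}$ if and only if they agree on $\tau$. For any cone $\tau$, the maximal cones containing $\tau$ span a connected subgraph $B_\tau$ of $B$, the edge graph of a face of $P$.

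Other manifolds can have the graph $B$ as well. They are controlled by the following result.

\begin{thm}[{\cite[Theorem 2, Theorem 4.1, Lemma 4.5]{MP}}]\label{thm:MP}
Let $Y$ be a $2r$-dimensional GKM manifold with an effective action of $T^r$. Then $Q=Y/T$ is a manifold with corners, whose faces are the orbit spaces of the components of fixed point sets of subtori. All faces, including $Q$, are acyclic over $\ZZ$, and the orbit map $Y\to Q$ has a continuous section.
\end{thm}

\section{GKM fibrations over toric manifolds}\label{sec:fibrations}

\begin{defn}\label{defn:weights}
A \emph{weight system} $A$ on $\Sigma$ assigns to each maximal cone $\sigma$ a pair $A_\sigma=\{\alpha,-\alpha\}$ of weights such that
\begin{enumerate}
\item $\alpha$ is nonzero on at least two rays of $\sigma$, and
\item for adjacent $\sigma$ and $\sigma'$, the pairs $A_\sigma$ and $A_{\sigma'}$ have the same restriction to $\sigma\cap\sigma'$.
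\end{enumerate}
\end{defn}

The first condition says that $\alpha$ is linearly independent of each $\rho^\sigma$. Equivalently, $\alpha$ does not vanish on any face of $\sigma$ of codimension one.

A weight system defines a signed GKM graph $\Gamma_A$ with vertices $(\sigma,\alpha)$, $\alpha\in A_\sigma$. There is a vertical edge from $(\sigma,\alpha)$ to $(\sigma,-\alpha)$ with label $-\alpha$. For adjacent $\sigma,\sigma'$ there is a horizontal edge with label $\gamma_{\sigma\sigma'}$ from $(\sigma,\alpha)$ to the unique $(\sigma',\alpha')$ with $\alpha'\equiv\alpha \bmod\gamma_{\sigma\sigma'}$. The projection $\Gamma_A\to B$ is a fiberwise signed GKM fibration whose fibers are single edges.

Every such fibration over $B$ is of this form. Indeed, in a fiberwise signed fibration the signed vertical labels at the two ends of a horizontal edge are congruent modulo the label of that edge. Together with the independence of adjacent labels this gives the two conditions of Definition \ref{defn:weights}, and it determines the horizontal edges.

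Since $B_\tau$ is connected, the restriction of $A_\sigma$ to any cone $\tau\subset\sigma$ is independent of $\sigma$. In particular each ray $\rho$ has a well-defined multiplicity $n_\rho=|\langle\alpha,\rho\rangle|$, where $\rho\in\sigma$ and $\alpha\in A_\sigma$.

\begin{defn}
Let $K_A\subset\Sigma$ be the full subcomplex on the rays with $n_\rho\neq 0$. Let $\wK_A$ be the simplicial complex whose simplices are the subsets of the sets
\[
\{(\rho,\operatorname{sign}\langle\alpha,\rho\rangle)\mid \rho\in\sigma,\ n_\rho\neq0\},\qquad \sigma\text{ maximal},\ \alpha\in A_\sigma .
\]
\end{defn}

By the preceding observation every simplex of $K_A$ has exactly two lifts to $\wK_A$, and these are disjoint. Thus $p\colon\wK_A\to K_A$ is a double cover, with deck transformation $(\rho,\pm)\mapsto(\rho,\mp)$. A continuous map from a space with an involution to $S^2$ is called \emph{odd} if it intertwines the involution with the antipodal map.

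\begin{ex}
If $r=2$, then $K_A=\Sigma$ is a circle. The cover is trivial for the fibrations of product type in \cite{GKZfib}, and connected for those of twisted type. In both cases there is an odd map $\wK_A\to S^2$.
\end{ex}

We now enlarge the fibers. For $\alpha\in A_\sigma$ define a weight $u(\sigma,\alpha)$ by
\[
\langle u(\sigma,\alpha),\rho\rangle=\max(0,\langle\alpha,\rho\rangle),\qquad\rho\in\sigma .
\]
Then $u(\sigma,\alpha)-u(\sigma,-\alpha)=\alpha$. Let $\hT=T\times S^1$, denote the standard weight of the last factor by $s$, and put
\[
U_\sigma=\{0,\ u(\sigma,\alpha)+s,\ u(\sigma,-\alpha)+s\}.
\]
If $\sigma$ and $\sigma'$ are adjacent, then the three elements of $U_\sigma$ are distinct modulo $\gamma_{\sigma\sigma'}$, and each is congruent to exactly one element of $U_{\sigma'}$.

\begin{defn}
The graph $\hG_A$ has the vertices $(\sigma,v)$ with $v\in U_\sigma$. For $v\neq v'$ in $U_\sigma$ it has a vertical edge from $(\sigma,v)$ to $(\sigma,v')$ with label $v'-v$. For adjacent $\sigma,\sigma'$ and $v\equiv v'\bmod\gamma_{\sigma\sigma'}$ it has a horizontal edge from $(\sigma,v)$ to $(\sigma',v')$ with label $\gamma_{\sigma\sigma'}$.
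\end{defn}

This is an $(r+2)$-valent signed GKM graph whose labels generate a lattice of rank $r+1$. Pairwise independence follows from the first condition in Definition \ref{defn:weights} and from the coefficients of $s$. Along a horizontal edge, a connection is given by that of $B$ on horizontal edges and by the above matching of $U_\sigma$ with $U_{\sigma'}$ on vertical ones. Along a vertical edge, it matches horizontal edges with equal labels and matches the two edges pointing to the third vertex of the fiber.

\section{Realization of GKM fibrations}

The realization problems for $\Gamma_A\to B$ and for $\hG_A$ have the same answer.

\begin{thm}\label{thm:main}
For a weight system $A$ on a smooth projective fan $\Sigma$ the following are equivalent.
\begin{enumerate}
\item There is an odd map $\wK_A\to S^2$.
\item The fibration $\Gamma_A\to B$ is realized by $\PP(E)\to X$ for a smooth $T$-equivariant complex rank $2$ vector bundle $E$, and $\PP(E)$ has an invariant symplectic form with signed GKM graph $\Gamma_A$.
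\item The underlying fibration of unsigned graphs is realized by the projectivization of a $T$-equivariant complex rank $2$ vector bundle over some GKM manifold.
\item $\hG_A$ is the signed GKM graph of a simply-connected Hamiltonian GKM manifold.
\item The unsigned graph underlying $\hG_A$ is realized by a GKM manifold.
\end{enumerate}
\end{thm}

Clearly 2 implies 3 and 4 implies 5. In Sections \ref{sec:bundle} and \ref{sec:symplectic} we deduce 2 and 4 from 1. In Sections \ref{sec:obstruction} and \ref{sec:normal} we show that each of 3 and 5 implies 1. We write $K$ and $\wK$ for $K_A$ and $\wK_A$. We identify $\CC\PP^1$ with $S^2$ in such a way that the orthogonal complement of a line $\ell\subset\CC^2$ is the antipodal point $-\ell$.

\subsection{Construction of the vector bundle}\label{sec:bundle}

\begin{prop}\label{prop:bundle}
If there is an odd map $g\colon\wK\to S^2$, then there is a smooth $T$-equivariant complex rank $2$ vector bundle $E\to X$ whose weights at the fixed point $\sigma$ are $u(\sigma,\alpha)$, $\alpha\in A_\sigma$.
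\end{prop}

\begin{proof}
We first distribute lines over the facets of $P$. Using barycentric subdivisions, identify $\partial P$ with the simplicial sphere $\Sigma$. In the barycentric coordinates $(x_\rho)$ of $\Sigma$, the facet $P_\rho$ is then the set where $x_\rho$ is a largest coordinate. Extend the functions $x_\rho$ to the complement of the barycenter of $P$ by radial projection. Then $W_\rho=\{x_\rho>0\}$ is an open neighborhood of $P_\rho$ in $P$.

As $K$ is a full subcomplex, discarding the coordinates of the rays outside $K$ and rescaling the others defines a continuous map $R\colon\bigcup_{\rho\in K}W_\rho\to K$. For a vertex $\rho$ of $K$ it sends $W_\rho$ to the open star of $\rho$. Hence $R|_{W_\rho}$ has a unique lift $R_\rho$ to the open star of $(\rho,+)$ in $\wK$. Put
\[
\ell_\rho=g\circ R_\rho\colon W_\rho\longrightarrow\CC\PP^1 .
\]
Since $g$ is odd, on $W_\rho\cap W_{\rho'}$ we have
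\begin{equation}\label{eq:lines}
\ell_{\rho'}=\begin{cases}\ell_\rho&\text{if $(\rho,+)$ and $(\rho',+)$ are adjacent in $\wK$,}\\ -\ell_\rho&\text{if $(\rho,+)$ and $(\rho',-)$ are adjacent in $\wK$.}\end{cases}
\end{equation}

For $x\in P$ define a representation $\theta_x\colon T_{\tau(x)}\to\U(2)$ as follows. The circle $\rho\in\tau(x)$ acts trivially if $n_\rho=0$. Otherwise it acts with weight $n_\rho$ on the line $\ell_\rho(x)$ and trivially on its orthogonal complement. These circle actions commute by \eqref{eq:lines}, and $T_{\tau(x)}$ is the direct product of the circles, so $\theta_x$ is well defined. Let
\[
E=(P\times T\times\CC^2)/\sim,\qquad (x,tt',z)\sim(x,t,\theta_x(t')z)\ \text{ for }t'\in T_{\tau(x)},
\]
with $T$ acting on the second factor. By \eqref{eq:model}, $E$ maps equivariantly to $X$.

To obtain local trivializations, fix $x\in P$. Choose an open neighborhood $O$ of $x$ such that $\tau(y)\subset\tau(x)$ for $y\in O$ and $O\subset W_\rho$ for all vertices $\rho$ of $K$ in $\tau(x)$. After shrinking $O$ there is a continuous map $h\colon O\to\U(2)$ with $h(y)\ell_\rho(x)=\ell_\rho(y)$ for one such $\rho$, and then for all of them by \eqref{eq:lines}. If there is no such $\rho$, take $h=1$. Extend $\theta_x$ to a representation $\theta$ of $T$, which is possible because $T_{\tau(x)}$ is a direct factor. Then $\theta_y=h(y)\,\theta\,h(y)^{-1}$ on $T_{\tau(y)}$ for all $y\in O$. Therefore
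\[
[y,t,z]\longmapsto\big([y,t],\ \theta(t)h(y)^{-1}z\big)
\]
is a well-defined, equivariant, fiberwise linear bijection from the part of $E$ over $O$ to a product bundle with fiber the representation $\theta$. The transition function between two such charts is $\theta'(t)h'(y)^{-1}h(y)\theta(t)^{-1}$. It is continuous in $(y,t)$ and depends only on $[y,t]$, so it is continuous on $X$. Thus $E$ is an equivariant vector bundle. By equivariant smooth approximation of a classifying map \cite{Wasserman} it is isomorphic to a smooth one; see \cite[Remark 5.6]{GKZfib}.

Finally, let $x$ be the vertex of $P$ belonging to $\sigma$, and let $\alpha\in A_\sigma$. By \eqref{eq:lines} there is a line $\ell$ such that $\ell_\rho(x)=\ell$ if $\langle\alpha,\rho\rangle>0$ and $\ell_\rho(x)=-\ell$ if $\langle\alpha,\rho\rangle<0$. Hence $\theta_x$ has the weight $u(\sigma,\alpha)$ on $\ell$ and the weight $u(\sigma,-\alpha)$ on its complement.
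\end{proof}

\subsection{Symplectic structures}\label{sec:symplectic}

Let $E$ be as in Proposition \ref{prop:bundle}. Let the last factor of $\hT=T\times S^1$ act trivially on $X$ and by scalars on $E$, and let $\underline{\CC}$ be the trivial line bundle with trivial action on the fibers. The fiber of $E\oplus\underline{\CC}$ over $\sigma$ has the set of weights $U_\sigma$.

The fixed points of $M=\PP(E\oplus\underline{\CC})$ are the weight lines $(\sigma,v)$, $v\in U_\sigma$. At $(\sigma,v)$ the tangent space of $M$ is the sum of the tangent space of $X$, with weights $\rho^\sigma$, and of the tangent space of the fiber, with weights $v'-v$ for $v'\in U_\sigma\setminus\{v\}$. The vertical invariant spheres are the coordinate lines in these fibers. Over the sphere of $X$ joining $\sigma$ and $\sigma'$, the group $T_{\sigma\cap\sigma'}\times S^1$ splits $E\oplus\underline{\CC}$ into three line bundles with distinct characters. They give three invariant spheres, which join the points $(\sigma,v)$ and $(\sigma',v')$ with $v\equiv v'\bmod\gamma_{\sigma\sigma'}$. As a projective bundle over $X$, the manifold $M$ is simply-connected and has no odd cohomology. So it is a GKM manifold realizing the unsigned graph of $\hG_A$.

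The symplectic form is the usual coupling form, as in \cite[Section 6.2]{GKZfib}. An invariant Hermitian metric and an invariant unitary connection on $E\oplus\underline{\CC}$ induce a connection on the hyperplane bundle of $M$. Its Chern form $\omega_F$ is closed and invariant, and restricts to the Fubini--Study form on the fibers. If $\pi\colon M\to X$ is the projection, then $\omega=\omega_F+c\,\pi^*\omega_X$ is symplectic for large $c$. The action is Hamiltonian because $M$ is simply-connected. At a fixed point the weights are pairwise independent, so the sign of each weight is determined by the orientation that $\omega$ induces on its weight space. For large $c$ this is the orientation coming from the fiber or from $X$, respectively. Hence the signed graph of $(M,\omega)$ is $\hG_A$.

The same argument shows that the $T$-manifold $\PP(E)$ has signed graph $\Gamma_A$. Thus condition 1 of Theorem \ref{thm:main} implies conditions 2 and 4.

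\subsection{The obstruction}\label{sec:obstruction}

The next proposition shows that condition 3 implies condition 1, because the vertical label of a projectivized rank $2$ bundle is the difference of the two weights of the bundle.

\begin{prop}\label{prop:obstruction}
Let $Y$ be a GKM manifold realizing the unsigned graph of $B$. Let $E\to Y$ be a $T$-equivariant complex rank $2$ vector bundle such that, for each $\sigma$, the difference of the two weights of $E$ at the fixed point $\sigma$ lies in $A_\sigma$. Then there is an odd map $\wK\to S^2$.
\end{prop}

\begin{proof}
\emph{Step 1: the orbit space.} The manifold $Y$ has dimension $2r$ and the action is effective, so Theorem \ref{thm:MP} applies to $Q=Y/T$. Let $\tau$ be a cone and $\sigma\supset\tau$ a maximal cone. The edges at $\sigma$ whose labels vanish on $\tau$ are exactly those of $B_\tau$. By Lemma \ref{lem:fixed} there is therefore a component $Y_\tau$ of $Y^{T_\tau}$ with graph $B_\tau$. Its orbit space $Q_\tau$ is a face of $Q$ and hence acyclic. If $\tau'\subset\tau$, then $Q_\tau\subset Q_{\tau'}$.

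\emph{Step 2: eigenlines.} Pull $E$ back along a section $Q\to Y$ of the orbit map. As $Q$ is acyclic and $B\U(2)$ is simply-connected, the pullback is trivial by obstruction theory. Choose an invariant Hermitian metric on $E$ and a unitary trivialization of the pullback. For $q\in Q_\tau$ the torus $T_\tau$ then acts unitarily on the fiber $\CC^2$ over $q$, and this action depends continuously on $q$.

Let $\rho$ be a vertex of $K$. Since $Q_\rho$ is connected, the two weights of the circle $\rho$ are constant on $Q_\rho$. They can be read off at a fixed point, where they differ by $n_\rho>0$. The eigenline of the larger weight defines a continuous map $\ell_\rho\colon Q_\rho\to\CC\PP^1=S^2$.

Now let $\kappa$ be a simplex of $\wK$ with vertices $(\rho,\delta)$ and $(\rho',\delta')$, where $\delta,\delta'\in\{\pm1\}$. We claim that
\begin{equation}\label{eq:agree}
\delta\,\ell_\rho=\delta'\ell_{\rho'}\qquad\text{on }Q_{p(\kappa)} .
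\end{equation}
The two circles commute, so they have the same pair of eigenlines, and $\ell_\rho=\pm\ell_{\rho'}$ at each point of $Q_{p(\kappa)}$. The sign is constant because this face is connected. Choose $\sigma\supset p(\kappa)$ and $\alpha\in A_\sigma$ such that $\delta$ and $\delta'$ are the signs of $\langle\alpha,\rho\rangle$ and $\langle\alpha,\rho'\rangle$. At the fixed point $\sigma$ the weights of $E$ are $v$ and $v-\alpha$ for some $v$, and both sides of \eqref{eq:agree} are the line of weight $v$. This proves the claim.

\emph{Step 3: passage to $\wK$.} Consider the space
\[
Z=\bigcup_{\kappa}Q_{p(\kappa)}\times\kappa\ \subset\ Q\times\wK,
\]
where $\kappa$ runs through the nonempty closed simplices of $\wK$. The involution of $\wK$ acts freely on $Z$. On $Q_{p(\kappa)}\times\kappa$ define $g(q,y)=\delta\,\ell_\rho(q)$, where $(\rho,\delta)$ is any vertex of $\kappa$. By \eqref{eq:agree} this does not depend on the vertex. Two such pieces can meet only if the simplices share a vertex, so we obtain a continuous odd map $g\colon Z\to S^2$.

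Let $h\colon Z\to\wK$ be the projection and $Z_j$ the preimage of the $j$-skeleton $\wK_j$. Then $Z_j$ arises from $Z_{j-1}$ by attaching $Q_{p(\kappa)}\times\kappa$ along $Q_{p(\kappa)}\times\partial\kappa$ for each $j$-simplex $\kappa$. Since the faces are acyclic, $h$ induces isomorphisms $H_*(Z_j,Z_{j-1})\to H_*(\wK_j,\wK_{j-1})$. By induction $h$ is an isomorphism on integral homology.

Triangulate $Q$ so that its faces are subcomplexes. The mapping cylinder $Z'$ of $h$ is then obtained from $Z$ by attaching free $\ZZ_2$-cells. The cellular chain complex $C_*(Z',Z)$ is a bounded acyclic complex of free $\ZZ[\ZZ_2]$-modules, hence contractible. As $S^2$ is simply-connected, the obstructions to extending $g$ to an odd map on $Z'$ lie in the cohomology groups of the complexes
\[
\mathrm{Hom}_{\ZZ[\ZZ_2]}\big(C_*(Z',Z),\pi_j(S^2)\big),
\]
see \cite[Chapter II.3]{tomDieck}. These groups vanish. Restricting an extension to $\wK\subset Z'$ gives the desired map.
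\end{proof}

\subsection{Arbitrary realizations}\label{sec:normal}

It remains to show that condition 5 implies condition 1. Let $M$ be a GKM $\hT$-manifold realizing the unsigned graph of $\hG_A$, and let $S=\{1\}\times S^1\subset\hT$. At a vertex $(\sigma,0)$ the edges whose labels are trivial on $S$ are precisely the horizontal ones, and they lead to vertices $(\sigma',0)$. By Lemma \ref{lem:fixed} there is a component $Y$ of $M^S$ which, as a $T$-manifold, is a GKM manifold with graph $B$.

The normal bundle $\nu$ of $Y$ in $M$ has real rank $4$. Its weights at $(\sigma,0)$ are $\pm(u(\sigma,\alpha)+s)$ for $\alpha\in A_\sigma$. So $S$ acts with weights $\pm1$ on this fiber, and then on all fibers because $Y$ is connected. The action of $i\in S$ is therefore a $T$-invariant complex structure on $\nu$, for which $S$ acts by scalars. With this complex structure the $T$-weights of $\nu$ at $(\sigma,0)$ are $u(\sigma,\alpha)$ and $u(\sigma,-\alpha)$. Their difference is $\alpha$, so Proposition \ref{prop:obstruction} provides an odd map $\wK\to S^2$. Theorem \ref{thm:main} is proved.

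\begin{rem}\label{rem:three}
There is an unsigned variant with more independent labels. Take two copies of $B$, and join the two vertices over each $\sigma$ by two edges with labels $\pm(u(\sigma,\alpha)+s)$, $\alpha\in A_\sigma$. In this $(r+2)$-valent GKM graph any three labels at a vertex are linearly independent, by the first condition in Definition \ref{defn:weights}. If an odd map $\wK\to S^2$ exists, then the unit sphere bundle of $E\oplus\underline{\RR}$ realizes the graph. Conversely, the argument just given applies without change to one of the copies of $B$. So the realizability of this graph is also equivalent to the conditions of Theorem \ref{thm:main}.
\end{rem}

\section{Fibrations with prescribed obstruction}

We show that every Borsuk--Ulam problem for maps to $S^2$ arises from a weight system, and determine the dimension in which the obstruction first occurs.

\begin{prop}\label{prop:prescribe}
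Let $D$ be a finite simplicial complex, linearly embedded in $\RR^{r-1}$ with rational vertices, and let $\wD\to D$ be a double cover. From these data one can compute a smooth projective fan $\Sigma$ in $\RR^r$ and a weight system $A$ on $\Sigma$ such that $\wK_A$ admits an odd map to $S^2$ if and only if $\wD$ does.
\end{prop}

\begin{proof}
Place $D$ in $\RR^{r-1}\times\{1\}$, and write the cone over each simplex of $D$ as an intersection of rational half-spaces. The boundary hyperplanes of all these half-spaces, together with the coordinate hyperplanes, cut $\RR^r$ into a complete fan. This fan is projective, being the normal fan of a zonotope. By a sequence of star subdivisions we refine it to a smooth projective fan $\Sigma_0$; the proof of this fact in \cite[Theorem 11.1.9]{CLS} is constructive. The cone over each simplex of $D$ is a union of cones of $\Sigma_0$. So the simplicial complex $\Sigma_0$ contains a subdivision $D_0$ of $D$.

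Let $D_1$ be the union of $D_0$ and the $1$-skeleton of $\Sigma_0$. It is obtained from $D_0$ by adding vertices and edges, so the double cover extends to a cover $\wD_1\to D_1$. Since $S^2$ is path-connected, every odd map $\wD\to S^2$ extends to $\wD_1$. Thus $\wD_1$ admits an odd map to $S^2$ if and only if $\wD$ does.

Let $\Sigma$ be the barycentric subdivision of $\Sigma_0$, obtained by star subdivisions at the sums of the generators of the cones, in order of decreasing dimension. These are blow-ups along smooth invariant subvarieties, so $\Sigma$ is smooth and projective. The barycentric subdivision $K$ of $D_1$ is a full subcomplex of $\Sigma$, and it inherits a double cover $\wK$. A maximal cone of $\Sigma$ corresponds to a complete flag of simplices of $\Sigma_0$. The flag begins with a vertex and an edge, both of which belong to $D_1$. Hence every maximal cone of $\Sigma$ contains at least two vertices of $K$.

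Denote the two preimages of each vertex $\rho$ of $K$ by $(\rho,+1)$ and $(\rho,-1)$, in any order. For a maximal cone $\sigma$, the intersection $\sigma\cap K$ is a simplex. Each of its two lifts $\{(\rho,\delta_\rho)\}$ defines a weight $\alpha$ by
\[
\langle\alpha,\rho\rangle=\delta_\rho\quad(\rho\in\sigma\cap K),\qquad\langle\alpha,\rho\rangle=0\quad(\rho\in\sigma\setminus K).
\]
The two weights are opposite and form the pair $A_\sigma$. The first condition of Definition \ref{defn:weights} was checked above. The second holds because the restriction of $A_\sigma$ to a face $\tau$ is determined by the two lifts of $\tau\cap K$. By construction $\wK_A=\wK$.
\end{proof}

\begin{thm}\label{thm:low}
Every fiberwise signed GKM fibration whose fibers are single edges, over the graph of a toric manifold $X$ of dimension $2r\leq10$, is realized by the projectivization of an equivariant rank $2$ bundle over $X$. For every $r\geq6$ there is such a fibration which is not realized by a projectivized bundle over any GKM manifold.
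\end{thm}

\begin{proof}
Let $r\geq 6$. The unit tangent bundle $\RR\PP^3$ of $S^2$ lies in $S^2\times\RR^3$, which embeds in $\RR^5$ as a tubular neighborhood of $S^2$. So some triangulation $D$ of $\RR\PP^3$ embeds linearly in $\RR^{r-1}$, and we can perturb its vertices to rational points. By the Borsuk--Ulam theorem there is no odd map $\wD=S^3\to S^2$. The second claim follows from Proposition \ref{prop:prescribe} and Theorem \ref{thm:main}.

Now let $r\leq5$, so that $K=K_A\subset S^{r-1}\subset S^4$. We have to find an odd map $\wK\to S^2$. If $K=S^4$, then the cover is trivial and a locally constant map will do. Otherwise $K$ lies in a compact smooth $4$-dimensional submanifold $N\subsetneq S^4$ over which the cover extends. Let $\lambda\to N$ be the associated real line bundle, $w=w_1(\lambda)$, and $\ZZ^w$ the corresponding twisted coefficients. It suffices to find a nowhere vanishing section of $3\lambda=\lambda\oplus\lambda\oplus\lambda$.

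Every component of $N$ has nonempty boundary, so $N$ has the homotopy type of a $3$-complex. The only obstruction is thus the Euler class of $3\lambda$ in $H^3(N;\ZZ^w)$. This class is the twisted Bockstein of $w_2(3\lambda)=w^2$ \cite[\S38]{Steenrod}. It vanishes if $w^2$ lifts to $H^2(N;\ZZ^w)$. By the universal coefficient theorem such a lift exists if $\langle w^2,z\rangle=0$ for every torsion class $z\in H_2(N;\ZZ^w)$.

The Poincar\'e dual of $z$ in $H^2(N,\partial N;\ZZ^w)$ is the relative Euler class of a real plane bundle with first Stiefel--Whitney class $w$ and a nowhere vanishing section over $\partial N$. The zero set of a generic extension of this section is a closed surface $F\subset N$ which represents $z$ and satisfies $w_1(F)=w|_F$. The normal Euler number $e(F)$ is the self-intersection number of $z$, which is zero because $z$ is torsion. Whitney's congruence for closed surfaces in $S^4$ states that $e(F)\equiv2\chi(F)\bmod4$, see \cite{Massey}. Hence $\chi(F)$ is even, and
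\[
\langle w^2,z\rangle=\langle w_1(F)^2,[F]\rangle=\chi(F)\bmod2=0.\qedhere
\]
\end{proof}

\section{Undecidability of the realization problem}

\begin{thm}\label{thm:diophantine}
Let $n\geq12$. There is an algorithm which assigns to each polynomial $f\in\ZZ[x_1,\ldots,x_k]$, with $k$ arbitrary, an $n$-valent signed GKM graph $\Gamma_f$ with labels in $\ZZ^{n-1}$ such that the following are equivalent.
\begin{enumerate}
\item The polynomial $f$ has a zero in $\QQ^k$.
\item $\Gamma_f$ is the signed GKM graph of a simply-connected Hamiltonian GKM manifold.
\item The unsigned graph underlying $\Gamma_f$ is realized by a GKM manifold.
\end{enumerate}
The graph $\Gamma_f$ has the form $\hG_A$ for a weight system $A$ on a fan in $\RR^{n-2}$.
\end{thm}

The proof needs two lemmas. The first is a standard reduction from $\QQ$ to the ring $\ZZ_{(2)}$ of fractions with odd denominator.

\begin{lem}\label{lem:quadratic}
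From $f$ one can compute integral quadratic forms $q_1,\ldots,q_l$ in variables $z_0,\ldots,z_m$ such that $f$ has a rational zero if and only if the $q_j$ have a common zero in $\ZZ^{m+1}$ with $z_0$ odd.
\end{lem}

\begin{proof}
Let $\bar f(a_1,\ldots,a_k,b)$ be the homogenization of $f$. Then $f$ has a rational zero if and only if $\bar f$ has a zero over $\ZZ_{(2)}$ with $b\neq0$. An element $b\in\ZZ_{(2)}$ is nonzero if and only if $bc=d^2+7$ for some $c,d\in\ZZ_{(2)}$. Indeed, $d^2+7$ is never zero, while $-7\equiv1\bmod8$ is a square modulo every power of $2$. So $f$ has a rational zero if and only if the system
\[
\bar f(a_1,\ldots,a_k,b)=0,\qquad bc=d^2+7
\]
is solvable in $\ZZ_{(2)}$. Introducing new variables for partial products of the monomials, we replace this system by an equivalent one in which all equations have degree at most two. We homogenize these to quadratic forms with a new variable $z_0$. After clearing denominators, the solutions in $\ZZ_{(2)}$ correspond to the integral zeros with $z_0$ odd.
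\end{proof}

In the second lemma, the complex $C$ comes from the construction in \cite{CKMVW}. The projective plane attached to it serves to impose the parity condition.

\begin{lem}\label{lem:complex}
From integral quadratic forms $q_1,\ldots,q_l$ in $z_0,\ldots,z_m$ one can compute a finite simplicial complex $D$ of dimension at most $4$ and a double cover $\wD\to D$ such that there is an odd map $\wD\to S^2$ if and only if the $q_j$ have a common integral zero with $z_0$ odd.
\end{lem}

\begin{proof}
Let $V=S_0^2\vee\dots\vee S_m^2$. For a map $\varphi\colon S^3\to V$, the cup product of the mapping cone is a symmetric bilinear form $b_\varphi$ on $H^2(V)=\ZZ^{m+1}$. Classically, $\varphi\mapsto b_\varphi$ is an isomorphism from $\pi_3(V)$ to the group of integral symmetric bilinear forms. Choose $\varphi_j$ with $b_{\varphi_j}(z,z)=2q_j(z)$, and let $C$ be obtained from $V$ by attaching $4$-cells along $\varphi_1,\ldots,\varphi_l$.

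If $g\colon V\to S^2$ has degree $z_i$ on $S_i^2$, then $g\circ\varphi_j$ has Hopf invariant $2q_j(z)$ by naturality of the cup product. The Hopf invariant detects $\pi_3(S^2)$. Hence $g$ extends to $C$ if and only if $q_j(z)=0$ for all $j$.

Let $D$ be the union of $C$ and the mapping cylinder of the covering $S_0^2\to\RR\PP^2$, glued along $S^2_0$, and let $\wD$ be its universal cover. It consists of a sphere $S^2$ with the antipodal action and of two copies of $C$, which are interchanged by the involution. Each copy is joined to the sphere by a cylinder $S_0^2\times[0,1]$. An odd map $\wD\to S^2$ therefore amounts to an odd map $g_0\colon S^2\to S^2$, a map $g\colon C\to S^2$, and a homotopy between $g_0$ and $g|_{S_0^2}$. Odd self-maps of $S^2$ have odd degree by Borsuk's theorem. Every odd degree occurs, as one sees by suspending the odd power maps of $S^1$. This proves the stated equivalence.

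It remains to see that the construction is effective. Triangulate $V$ with $S_0^2$ an icosahedron, so that the covering $S_0^2\to\RR\PP^2$ is simplicial. For a simplicial map $\varphi$ from an iterated barycentric subdivision of the boundary of the $4$-simplex to $V$, the form $b_\varphi$ is computable. By simplicial approximation, a search through these maps finds representatives of the $\varphi_j$. Using simplicial mapping cylinders and cones we obtain a simplicial complex of dimension at most $4$ with the homotopy type of $D$, together with its double cover. The existence of an odd map depends only on the homotopy type of these data.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:diophantine}]
Put $r=n-2\geq10$. Lemmas \ref{lem:quadratic} and \ref{lem:complex} produce a complex $D$ of dimension at most $4$ and a double cover which admits an odd map to $S^2$ if and only if $f$ has a rational zero. Send the $i$-th vertex of $D$ to $(i,i^2,\ldots,i^9)\in\RR^9\subset\RR^{r-1}$. Any ten of these points are affinely independent, so this defines a linear embedding of $D$. Proposition \ref{prop:prescribe} yields a weight system $A$ on a fan in $\RR^r$, and we set $\Gamma_f=\hG_A$. This graph is $n$-valent with labels in $\ZZ^{n-1}$, and Theorem \ref{thm:main} gives the equivalence of the three conditions.
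\end{proof}

The main theorem of \cite{OpenAI} states that no algorithm decides whether a polynomial with integer coefficients has a rational zero, the number of variables being part of the input. See also \cite{Sun} for a version with $27$ variables. This has the following consequence.

\begin{cor}\label{cor:undecidable}
Fix $n\geq12$, and consider $n$-valent signed GKM graphs with labels in $\ZZ^{n-1}$. Let ``realizable'' have any one of the following meanings: the unsigned graph comes from a GKM manifold, the signed graph comes from an almost complex GKM manifold, or the signed graph comes from a Hamiltonian GKM manifold.
\begin{enumerate}[(i)]
\item No algorithm decides whether a given graph is realizable.
\item The set of non-realizable graphs is not recursively enumerable.
\end{enumerate}
Moreover, no algorithm decides whether a given fiberwise signed GKM fibration, with single edges as fibers and the graph of a toric manifold of dimension $2n-4$ as base, is realized by a projectivized equivariant vector bundle.
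\end{cor}

\begin{proof}
By Theorem \ref{thm:diophantine}, in each of the three senses $\Gamma_f$ is realizable if and only if $f$ has a rational zero. Suppose that the non-realizable graphs could be enumerated. Running this enumeration in parallel with a search for a rational zero of $f$, we could decide whether such a zero exists. This proves $(ii)$, which implies $(i)$. For the last statement use the fibration $\Gamma_A\to B$, where $\Gamma_f=\hG_A$, and Theorem \ref{thm:main}.
\end{proof}

\begin{rem}
Part $(ii)$ also rules out infinite lists of conditions. Any effectively given sequence of computable necessary conditions for realizability is satisfied by infinitely many non-realizable graphs. This applies, for instance, to the requirement from \cite{HM} that the localization formulas for equivariant Gromov--Witten invariants give polynomials in all degrees. By Remark \ref{rem:three}, the smooth realization problem remains undecidable for graphs in which any three labels at a vertex are linearly independent.
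\end{rem}

\section{Graph cohomology}\label{sec:cohomology}

We close by checking that the obstruction is invisible to the conditions which govern dimension $6$. Let $\mathcal R=H^*(B\hT;\ZZ)$. The equivariant cohomology $H^*_{\hT}(\Gamma)$ of a graph consists of the functions from its vertices to $\mathcal R$ whose values at the two ends of each edge are congruent modulo the label. The ordinary graph cohomology is its quotient by the ideal generated by $\mathcal R^{>0}$. For the base we have $H^*_{\hT}(B)=H_T^*(X;\ZZ)[s]$.

\begin{prop}
For every weight system $A$, the $\mathcal R$-module $H^*_{\hT}(\hG_A)$ is free, and the ordinary graph cohomology of $\hG_A$ satisfies Poincar\'e duality over $\ZZ$ in dimension $2r+4$.
\end{prop}

\begin{proof}
Define a class $\xi$ by $\xi(\sigma,v)=v$. We show that $1,\xi,\xi^2$ is a basis of $H^*_{\hT}(\hG_A)$ over $H^*_{\hT}(B)$; this is an integral instance of the Leray--Hirsch theorem of \cite{GSZ}.

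Let $\phi$ be a class and write $U_\sigma=\{0,v_1,v_2\}$. On the fiber over $\sigma$ we can subtract from $\phi$ an $\mathcal R$-linear combination of $1$ and $\xi-v_1$ so that the result vanishes at $v_1$ and $v_2$. Its value at $0$ is then divisible by the non-associate primes $v_1$ and $v_2$ of $\mathcal R$. So on this fiber the result is a multiple of $(\xi-v_1)(\xi-v_2)$. Hence there is a polynomial $\phi_\sigma$ over $\mathcal R$ of degree at most two with $\phi(\sigma,v)=\phi_\sigma(v)$ for all $v\in U_\sigma$, and it is unique. If $\sigma$ and $\sigma'$ are adjacent, then $\phi_\sigma-\phi_{\sigma'}$ has three distinct roots in the domain $\mathcal R/(\gamma_{\sigma\sigma'})$ and therefore vanishes modulo $\gamma_{\sigma\sigma'}$. Thus the coefficients of the $\phi_\sigma$ are classes on $B$, as claimed.

It follows that $H^*_{\hT}(\hG_A)$ is free over $\mathcal R$, because $H^*_{\hT}(B)$ is. It also follows that the ordinary graph cohomology is the quotient of $H^*(X;\ZZ)[\xi]$ by a monic homogeneous polynomial of degree three in $\xi$. Such a ring inherits Poincar\'e duality from $H^*(X;\ZZ)$, with formal dimension raised by $4$.
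\end{proof}

\end{document}
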